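\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gon}{gon}
\newcommand{\hh}{\widehat{h}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\Mz}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Elliptic divisibility sequences and Mazur's list}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $n$-th term of an elliptic divisibility sequence over the function field of a curve $C$ has a primitive divisor as soon as $X_1(n)$ has larger genus or gonality than $C$. Up to base change there are only finitely many exceptions of each Euler characteristic, and all are defined over the algebraic closure of the prime field. Outside these exceptions the optimal Zsigmondy bound over $\CC(t)$ is $12$, and the indices which can fail are exactly $1,\ldots,10,12$. Using cusp forms we obtain the same list over any base curve when the Szpiro ratio is less than $4$, and we prove an analogue over $\QQ$ with at most two further indices.
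\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic $p\neq 2,3$ and a smooth projective curve $C$ over $K$. Consider an elliptic curve $E$ over $K(C)$ with at least one place of bad reduction, its minimal elliptic surface $S\to C$, and a non-torsion point $P\in E(K(C))$. Intersecting the section $nP$ with the zero section gives an effective divisor $D_{nP}$ on $C$. These divisors form the \emph{elliptic divisibility sequence} of the pair $(E,P)$. A place $v$ is a \emph{primitive valuation} of $D_{nP}$ if it occurs in $D_{nP}$ and in no earlier term. We study the Zsigmondy set
\[\Zs(E,P)=\{n\geq 1:\ p\nmid n,\ D_{nP}\text{ has no primitive valuation}\}.\]
For $p=0$ the first condition is empty. Over $\QQ$ the set $\Zs(E,P)$ is defined in the same way from the denominators of $x(nP)$ on a minimal equation.

Finiteness of $\Zs(E,P)$ is due to Silverman \cite{SilW} over $\QQ$, and to Ingram, Mah\'e, Silverman, Stange and Streng \cite{IMSSS} over function fields of characteristic $0$. In the latter case Naskr\k{e}cki \cite{Nas} bounded $\max\Zs(E,P)$ in terms of the genus of $C$, and he obtained related bounds for $p>3$. His constant comes from the height estimate of Hindry and Silverman \cite{HS} and exceeds $10^8$ already for $C=\PP^1$. Over $\QQ$, Ingram and Silverman \cite{IS} bounded the cardinality of $\Zs(E,P)$ uniformly whenever Lang's height conjecture is available.

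For Lucas and Lehmer numbers the exact answer is known: the last index which can fail is $30$ \cite{BHV}. Naskr\k{e}cki and Streng \cite{NS} record the corresponding problem for elliptic curves as open, both over $\QQ$ and over function fields: \emph{what is the optimal uniform Zsigmondy bound?} They solve it for constant $j$-invariant, where the answer for ordinary curves is $2$, and they announce improved bounds for non-constant $j$.

In this paper we show that the answer is governed by the modular curves $X_1(n)$. For all but countably many sequences over $\CC(t)$, counted up to base change, the optimal bound is $12$. The indices which can fail are those in
\[\Mz=\{1,2,\ldots,10,12\},\]
the set of $n$ for which $X_1(n)$ has genus zero. This is the list of torsion orders in Mazur's theorem.

We do not solve the problem for every sequence. Sporadic exceptions exist: we construct examples over $\CC(t)$ with $n=11$ and $n=14$, but we do not classify them. Over $\QQ$ we need a hypothesis on the Szpiro ratio, and two indices remain uncontrolled.

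Section \ref{sec:main} contains the statements, and Sections \ref{sec:not} and \ref{sec:prel} the notation and preliminary lemmas. In Section \ref{sec:deg} we regard $(E,P)$ as a curve on the moduli surface of elliptic curves with a point. This surface, and the curves $X_1(n)$ on it, have been used by Elkies \cite{Elk}, Derickx and van Hoeij \cite{DvH} and Streng \cite{Str}. If our curve avoids $X_1(n)$ and moves in a family, then some degeneration of it must contain $X_1(n)$. In Section \ref{sec:cusp} we treat curves which need not move, by means of a function built from a cusp form of weight two. That argument is local, and in Section \ref{sec:Q} we apply it over $\QQ$. Section \ref{sec:ex} contains the examples which prove optimality.

\section{Main theorems}\label{sec:main}

The pair $(E,P)$ has a unique Tate normal form
\begin{equation}\label{eq:tate}
y^2+(1-c)xy-by=x^3-bx^2,\qquad P=(0,0),
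\end{equation}
with $b,c\in K(C)$, cf. \cite[Lem. 2.1]{Str}. Since $E$ has a bad fibre, $b$ and $c$ are not both constant. Let $\Gamma(E,P)\subset\PP^2_K$ be the closure of the image of $(b,c)$. The pair is the pullback of the tautological pair on this irreducible curve, so $\Gamma(E,P)$ determines $(E,P)$ up to base change.

Let $k$ be the algebraic closure of the prime field in $K$. We call $(E,P)$ \emph{algebraic} if $\Gamma(E,P)$ is defined over $k$, and \emph{transcendental} otherwise. There are only countably many algebraic pairs up to base change.

\begin{theorem}\label{thm:deg}
For every $\chi\geq1$ there is a finite set $\Sigma_\chi$ of plane curves over $k$ with the following property. If $\chi(S)=\chi$ and $\Gamma(E,P)\notin\Sigma_\chi$, then every $n\in\Zs(E,P)$ satisfies
\[g(X_1(n))\leq g(C)\qquad\text{and}\qquad \gon(X_1(n))\leq\gon(C).\]
In particular these inequalities hold for every transcendental pair.
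\end{theorem}

\begin{corollary}\label{cor:main}
Let $p=0$ and let $(E,P)$ be as in Theorem \ref{thm:deg}, for instance transcendental. If $C=\PP^1$, then $\Zs(E,P)\subset\Mz$. If $g(C)=1$, then $\Zs(E,P)\subset\Mz\cup\{11,14,15\}$. For any $C$, the divisor $D_{nP}$ has a primitive valuation for all $n\geq20\sqrt{\gon(C)}$.
\end{corollary}

In the next theorem neither the conclusion nor the exceptional set depends on $g(C)$ or $\chi(S)$. The Szpiro ratio $\sigma_E$ is the degree of the minimal discriminant divided by the degree of the conductor.

\begin{theorem}\label{thm:szp}
There is a finite set $\Sigma$ of plane curves over $k$ such that $\Zs(E,P)\subset\Mz$ whenever $\sigma_E<4$ and $\Gamma(E,P)\notin\Sigma$.
\end{theorem}

For an elliptic curve over $\QQ$, let $N_E$ be the conductor and let $c_4$, $c_6$, $\Delta_E$ be the invariants of a minimal equation.

\begin{theorem}\label{thm:Q}
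There is a non-zero polynomial $F\in\ZZ[b,c]$ with the following property. Let $0<\varepsilon<1$ and let $E/\QQ$ satisfy
\[\max(|c_4|^3,|\Delta_E|)\leq N_E^{4-\varepsilon},\]
with $N_E$ sufficiently large in terms of $\varepsilon$. Let $P\in E(\QQ)$ be a non-torsion point whose Tate normal form has $F(b,c)\neq0$. Then $\Zs(E,P)$ has at most two elements outside $\Mz$.
\end{theorem}

Finally, the list $\Mz$ and the threshold $4$ are best possible, and the exceptions in Theorem \ref{thm:deg} cannot be omitted.

\begin{theorem}\label{thm:sharp}
Let $K=\CC$.
\begin{itemize}
\item[(i)] Every $n\in\Mz$ lies in $\Zs(E,P)$ for some transcendental pair over $\CC(t)$. For $n=12$ there is such a pair with $\sigma_E=24/7$.
\item[(ii)] There is a transcendental pair with $g(C)=1$, $\sigma_E=4$ and $11\in\Zs(E,P)$.
\item[(iii)] For $n=11$ and for $n=14$ there is an algebraic pair over $\CC(t)$ with $n\in\Zs(E,P)$.
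\end{itemize}
\end{theorem}

\section{Notation}\label{sec:not}

\begin{itemize}
\item $g(C)$, $\gon(C)$ -- the genus of $C$ and the least degree of a non-constant map $C\to\PP^1$
\item $\Delta_E$, $N_E$ -- the minimal discriminant and the conductor; over $K(C)$ we have $\deg\Delta_E=12\chi(S)$
\item $u_v$ -- the number $0$, $1$ or $2$ according as the reduction at $v$ is good, multiplicative or additive
\item $\hh(P)$ -- the canonical height, normalized over $K(C)$ as $\lim\deg D_{nP}/n^2$
\item $y^2=x^3+Ax+B$ -- a short Weierstrass equation, with discriminant $\Delta$; the variables $x,y,A,B$ have weights $2,3,4,6$
\item $E[n]^*$ -- the set of geometric points of exact order $n$
\end{itemize}

\section{Preliminaries}\label{sec:prel}

Over function fields we use heights only to reduce to finitely many $n$. The following lemma is the argument of \cite[\S7]{Nas}.

\begin{lemma}\label{lem:height}
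If $n\in\Zs(E,P)$, then $n\hh(P)\leq3\chi(S)$. Consequently $n$ and $\deg D_P$ are bounded in terms of $\chi(S)$. If $\sigma_E<4$, then $n$ is bounded by an absolute constant.
\end{lemma}

\begin{proof}
Shioda's height formula and \cite[Lem. 7.3]{Nas} give
\[|\deg D_{mP}-m^2\hh(P)|\leq\chi(S).\]
Since $p\nmid n$, multiplication by a divisor of $n$ preserves valuations in the formal group. Hence $D_{nP}\leq\sum_{m\mid n,\,m<n}D_{mP}$. Taking degrees, we get $(2-\zeta(2))n^2\hh(P)\leq n\chi(S)$, which gives the first claim. The others follow from two lower bounds. We always have $\hh(P)\geq(24\cdot3^{4\chi(S)})^{-1}$ by \cite[Lem. 6.1]{Nas}. For $\sigma_E<4$ we have $\hh(P)\gg\chi(S)$ with an absolute constant, by \cite[Thm. 4.1]{HS}; take $M=20$ and $N=5$ in the statement \cite[Thm. 6.3]{Nas}.
\end{proof}

We now fix a local setting. Let $n\geq5$. Let $L$ be complete for a normalized discrete valuation $v$, with perfect residue field in which $6n\neq0$. Let $E:y^2=x^3+Ax+B$ be minimal over $L$, and put
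\[e=\min\bigl(v(A)/4,\,v(B)/6\bigr)\in[0,1).\]
The reduction is additive exactly when $e>0$. Choose $u\in\overline L$ with $v(u)=e$. Dividing each quantity of weight $w$ by $u^w$ gives a semistable equation $E'$. We mark its quantities with a prime. Its kernel of reduction is the subgroup
\[E_+=\{Q\in E(\overline L): v(x(Q))<2e\}\cup\{O\}.\]
Multiplication by a divisor of $6n$ preserves $v(x(Q))$ on $E_+$, and $E_+$ has no non-zero $6n$-torsion \cite[Chap. IV, VII]{AEC}.

\begin{lemma}\label{lem:order}
Let $P\in E(L)$ be non-torsion. If the class of $P$ in $E(\overline L)/E_+$ has order $n$, then $v$ is a primitive valuation of $D_{nP}$.
\end{lemma}

\begin{proof}
Suppose that $e>0$. The component group has order at most $4$, so $mP$ has non-singular reduction for some $1\leq m\leq4$. The singular point is $(0,0)$, hence $v(x(mP))\leq0$ and $mP\in E_+$. This contradicts $n\geq5$. Thus $e=0$, and then $v$ occurs in $D_{mP}$ if and only if $mP\in E_+$.
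\end{proof}

\section{Degeneration argument}\label{sec:deg}

Fix $n\geq5$ with $p\nmid n$. Put the universal curve \eqref{eq:tate} in short Weierstrass form and write $x_m=x(mP)\in k(b,c)$. Consider the functions
\begin{equation}\label{eq:functions}
A/x_n^2,\qquad B/x_n^3,\qquad x_m/x_n\quad(1\leq m<n).
\end{equation}
They have weight zero, so they do not depend on the scaling of the equation. Choose a smooth projective surface $X$ over $k$, obtained by blowing up the $(b,c)$-plane, on which all of them are morphisms to $\PP^1$.

The locus where $\Delta\neq0$ and $P$ has exact order $n$ is the irreducible curve $Y_1(n)$, cf. \cite{KM}, \cite[\S2.1]{Str}. Let $Y\subset X$ be the strict transform of its closure. The normalization of $Y$ is $X_1(n)$. At the generic point of $Y$ the function $x_n$ has a pole, while $A$, $B$ and $x_m$ for $m<n$ are regular. So all the morphisms \eqref{eq:functions} vanish identically on $Y$.

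A pair $(E,P)$ over $K(C)$ defines a morphism $\varphi:C\to X_K$ lifting $(b,c)$.

\begin{lemma}\label{lem:avoid}
Suppose that $x_n$ does not vanish identically on $\Gamma(E,P)$. If $n\in\Zs(E,P)$, then $\varphi(C)\cap Y_K=\emptyset$.
\end{lemma}

\begin{proof}
If $\varphi(v)\in Y_K$, then all the functions \eqref{eq:functions} have positive valuation at $v$. The first two show that $nP\in E_+$. Let $m\mid n$ be the order of $P$ modulo $E_+$. Then $v(x_m)=v(x_n)$, so the remaining functions force $m=n$. By Lemma \ref{lem:order}, $v$ is a primitive valuation of $D_{nP}$.
\end{proof}

The next proposition rests on the classical fact that genus and gonality cannot increase under specialization. We also use that neither invariant of a curve exceeds that of a curve dominating it \cite[Prop. A.1]{Poo}.

\begin{proposition}\label{prop:deg}
Let $\mathcal C\to V$ be a smooth projective family of connected curves of genus $g$ over an irreducible $k$-variety. Let $\varphi:\mathcal C\to X$ be non-constant on every fibre, and let $\xi:\mathcal C\to\PP^1$ have degree $\gamma\geq1$ on every fibre. Suppose that $\varphi(\mathcal C)\cap Y=\emptyset$ and that two fibres have different images in $X$. Then $g(X_1(n))\leq g$ and $\gon(X_1(n))\leq\gamma$.
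\end{proposition}

\begin{proof}
Join the two points of $V$ by an irreducible curve and normalize it. We may thus assume that $V$ is a smooth curve, with completion $\overline V$. The surface $\mathcal C$ is irreducible and its image contains two different curves, so $\varphi$ is dominant.

Choose a smooth projective surface $W$ containing $\mathcal C$ as a dense open subset, such that $\varphi$, $\xi$ and the projection to $\overline V$ extend to $W$. The map $\varphi:W\to X$ is surjective, so some irreducible curve $Z\subset W$ maps onto $Y$. It does not meet $\mathcal C$, hence it lies in a fibre of $W\to\overline V$. It is enough to bound the genus and gonality of the normalization of $Z$.

Recall that a divisorial valuation of a smooth projective surface is realized by a curve after finitely many point blow-ups. Its residue field is therefore either rational or the function field of a curve on the given surface.

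After a finite base change, the generic fibre of $W\to\overline V$ has a regular model whose fibres are reduced nodal curves of arithmetic genus $g$. An extension of $\ord_Z$ to this model is centred in a fibre. Its residue field has genus at most $g$ and contains $k(Z)$. This proves the first inequality.

The map $W\to\overline V\times\PP^1$ given by the projection and $\xi$ is generically finite of degree $\gamma$. The restriction of $\ord_Z$ to the function field of $\overline V\times\PP^1$ is divisorial and centred in a fibre over $\overline V$, so its residue field is rational. The field $k(Z)$ has degree at most $\gamma$ over it. This proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deg}]
Suppose that $\chi(S)=\chi$ and that $n\in\Zs(E,P)$ violates one of the inequalities. Then $n\geq11$, and $n$ is bounded by Lemma \ref{lem:height}. So we may fix $n$. We put the finitely many components of $x_n=0$ into $\Sigma_\chi$ and assume that $\Gamma(E,P)$ is not among them.

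Let $\mathcal L$ be the line bundle of degree $\chi$ defining the minimal Weierstrass model. Then $x(P)$, $y(P)$, $A$ are regular sections of the second, third and fourth powers of $\mathcal L(D_P)$. Each of $b$, $c$ is a fixed ratio of two weighted homogeneous polynomials of equal weight in these sections. Since $\deg D_P$ is bounded, so is the degree of $\Gamma(E,P)$.

Let $C_0$ be the normalization of $\Gamma(E,P)$, let $\varphi_0:C_0\to X_K$ be the induced map, and let $\xi_0:C_0\to\PP^1$ have degree $\gon(C_0)$. Since $C$ surjects onto $C_0$, the violated inequality is also violated by $C_0$, and $\varphi_0(C_0)$ avoids $Y_K$ by Lemma \ref{lem:avoid}.

The genus of $C_0$ and the degrees of $\varphi_0$ and $\xi_0$ are bounded in terms of $\chi$. By the theory of Hilbert schemes, all triples with these bounds occur as geometric fibres of finitely many families over irreducible $k$-varieties, with constant genus and degrees in each family. Avoiding $Y$ is an open condition, so we may assume that every fibre avoids $Y$. By Proposition \ref{prop:deg}, a family containing $(C_0,\varphi_0,\xi_0)$ maps onto a single curve of $X$. That curve is defined over $k$ and determines $\Gamma(E,P)$. There are finitely many families, and the theorem follows.
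\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The curve $X_1(n)$ has genus zero exactly for $n\in\Mz$, and genus one exactly for $n=11,14,15$. For $n\geq3$ the image of $\Gamma_1(n)$ in $\mathrm{PSL}_2(\ZZ)$ has index greater than $3n^2/\pi^2$. By \cite{Abr} the gonality is at least $7/800$ times this index, so it exceeds $n^2/400$.
\end{proof}

\section{Cusp form argument}\label{sec:cusp}

Fix $n\notin\Mz$ and put $R=\ZZ[1/6n]$. We use modular forms in the sense of Katz \cite[Chap. 1]{Katz}. The forms of level one over $R$ make up the ring $R[A,B]$, and the cusp forms among them are the multiples of $\Delta$. The cusp forms of weight two for $\Gamma_1(n)$ make up a free $R$-module of rank $g(X_1(n))\geq1$. Let $f$ be a member of a basis. It remains non-zero modulo every prime not dividing $6n$.

To a short Weierstrass equation and a point $T\in E[n]^*$ the form assigns a value $f(T)=f(-T)$ of weight two. With $T$ running over $E[n]^*/\pm1$, a set with $d$ elements, define
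\[\Psi(x)=\prod_T\bigl(x-x(T)\bigr),\qquad \Theta_n(x)=\sum_Tf(T)\frac{\Psi(x)}{x-x(T)}.\]
The coefficients of $\Psi$ are modular forms of level one, and those of $\Theta_n$ are cusp forms. So both polynomials lie in $R[A,B,x]$ and have weight $2d$, and $\Theta_n$ is divisible by $\Delta$. In particular $\deg_x\Theta_n\leq d-6$. Evaluating at $x=x(T)$ shows that $\Theta_n$ is non-zero in every characteristic not dividing $6n$.

Our tool is the function of weight three
\begin{equation}\label{eq:Phi}
\Phi(Q)=\sum_Tf(T)\frac{y(Q)}{x(Q)-x(T)}=\frac{y\,\Theta_n(x)}{\Psi(x)},\qquad Q=(x,y).
\end{equation}
In classical terms, $\Phi\,d\tau\wedge dz$ is a $2$-form on the moduli surface whose residue along $X_1(n)$ is a multiple of $f\,d\tau$. We estimate $\Phi$ with the addition formula: if $\lambda_\pm=(y\mp y(T))/(x-x(T))$, then
\begin{equation}\label{eq:slopes}
\frac{2y}{x-x(T)}=\lambda_++\lambda_-,\qquad \lambda_\pm^2=x(Q\pm T)+x+x(T).
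\end{equation}

\begin{lemma}\label{lem:semistable}
In the local setting of Section \ref{sec:prel}, suppose that $e=0$. Let $Q\neq O$ satisfy $Q-T\notin E_+$ for all $T\in E[n]^*$. Then $v(\Phi(Q))\geq0$, and the inequality is strict if the reduction is multiplicative.
\end{lemma}

\begin{proof}
If $v(x)<0$, then $v(y)=\frac32v(x)$ and $v(\Psi(x))=d\,v(x)$, while $v(\Theta_n(x))\geq v(\Delta)+(d-6)v(x)$. Thus $v(\Phi(Q))>0$.

Otherwise $x$, $x(T)$ and $x(Q\pm T)$ are all integral, and by \eqref{eq:slopes} so is $y/(x-x(T))$. For good reduction $f(T)$ is integral. For multiplicative reduction $E$ becomes a Tate curve over a finite extension. Up to a unit, $f(T)$ is then the value of one of the $q$-expansions of $f$. These have integral coefficients and no constant term, so $v(f(T))>0$.
\end{proof}

\begin{lemma}\label{lem:divisible}
Put $\psi=3x^4+6Ax^2+12Bx-A^2$. Then $\Theta_n$ is divisible by $(x^3+Ax+B)\psi$ in $R[A,B,x]$.
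\end{lemma}

\begin{proof}
The leading coefficient of the product is a unit. So it suffices to show, over $\CC$, that $\Theta_n(x(Q))=0$ for $Q$ of order $2$ or $3$.

For $Q$ of order $3$ the value $\Phi(Q)$ defines a modular form of weight $3$ for $\Gamma_1(3)$. It vanishes at the cusps by Lemma \ref{lem:semistable}, applied to the Tate curve. For $Q=(x,0)$ of order $2$ we have $x(T+Q)-x=(3x^2+A)/(x(T)-x)$. Hence
\[(3x^2+A)\frac{\Theta_n(x)}{\Psi(x)}=-\sum_Tf(T)\bigl(x(T+Q)-x\bigr),\]
which is a cusp form of weight $4$ for $\Gamma_1(2)$. Both spaces of cusp forms are zero: the first cusp forms for these two groups have weights $6$ and $8$ respectively.
\end{proof}

\begin{proposition}\label{prop:local}
In the local setting of Section \ref{sec:prel}, let $P\in E(L)$ be non-torsion. If $v$ is not a primitive valuation of $D_{nP}$, then $v(\Phi(P))\geq u_v$.
\end{proposition}

\begin{proof}
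By Lemma \ref{lem:order} we have $P-T\notin E_+$ for all $T\in E[n]^*$. So Lemma \ref{lem:semistable} applies to $E'$ over a finite extension of $L$. We have
\[v(\Phi(P))=3e+v(\Phi'(P))\in\ZZ\cup\{\infty\}.\]
This proves the claim for $e=0$ and for $e\geq1/2$.

The remaining values are $e=1/6$, $1/4$, $1/3$, and for them we must show that $v(\Phi(P))>1$. In each case exactly one of $A'$, $B'$ is a unit, so $E'$ has good reduction. Write $P=(x,y)$. If $v(x)\leq0$, then $v(y)=\frac32v(x)$ and $v(\Psi(x))=d\,v(x)$, because $v(A),v(B)>0$. As in Lemma \ref{lem:semistable} we get $v(\Phi(P))\geq v(\Delta)\geq2$.

Suppose that $v(x)\geq1$. Then $v(y)\geq1$ and $v(B)\geq2$, so $e\neq1/6$. We have $v(x')>0$, and $\Psi'(x')$ is a unit because $P\pm T\notin E_+$. By Lemma \ref{lem:divisible},
\[v(\Phi(P))\geq3e+3v(y')+v(\psi'(x')),\]
and all three terms are non-negative. If $e=1/4$, then $v(y')\geq1/4$ and the sum is at least $3/2$. If $e=1/3$, then $v(A')>0$. Hence $v(\psi'(x'))>0$ and the sum exceeds $1$.
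\end{proof}

Evaluating $\Theta_n$ at $x(P)$ on the short form of \eqref{eq:tate} gives a polynomial $F_n\in R[b,c]$. It is non-zero in every characteristic not dividing $6n$, because $\Theta_n$ is weighted homogeneous and a general pair has a Tate normal form. For non-torsion $P$ we have $\Phi(P)=0$ if and only if $F_n(b,c)=0$.

\begin{proof}[Proof of Theorem \ref{thm:szp}]
By Lemma \ref{lem:height} there is an absolute bound $n_0$ for the elements of $\Zs(E,P)$. Let $\Sigma$ consist of the components of the curves $F_n=0$, where $n\leq n_0$, $n\notin\Mz$ and $p\nmid n$.

Suppose that $\Gamma(E,P)\notin\Sigma$ and $n\in\Zs(E,P)\setminus\Mz$. Then $\Phi(P)^4/\Delta$ is a non-zero element of $K(C)$. It has weight zero, so at each place we may compute it on a minimal equation. Proposition \ref{prop:local} gives
\[0=\sum_{v\in C}v\bigl(\Phi(P)^4/\Delta\bigr)\geq4\deg N_E-\deg\Delta_E.\]
This contradicts $\sigma_E<4$.
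\end{proof}

\section{Argument over the rational numbers}\label{sec:Q}

Let $E/\QQ$ satisfy the inequality in Theorem \ref{thm:Q}, and put $h=\log\max(|c_4|^3,|\Delta_E|)$. In this section $p$ and $q$ denote rational primes. Let $B_m^2$ be the denominator of $x(mP)$ on a minimal equation, and let $m_2$ be the least $m$ with $2\mid B_m$.

Write $E(\CC)=\CC/(\ZZ+\tau\ZZ)$ with $\tau$ in the standard fundamental domain. Let $\delta(Q)$ be the Euclidean distance from $Q$ to the origin, and put $\ell(Q)=\max(0,-\log\delta(Q))$. We use three known estimates, all with absolute constants:
\begin{align}
m^2\hh(P)&=\log B_m+\ell(mP)+O(h),\label{eq:localheights}\\
\hh(P)&\gg h,\label{eq:HS}\\
\ell(mP)&\ll\bigl(h+\hh(P)+\log m\bigr)^{O(1)}.\label{eq:David}
\end{align}
The first follows from the formulas for local heights \cite[Chap. VI]{ATAEC} and from $\operatorname{Im}\tau\ll h$. The second is \cite[Thm. 0.3]{HS}, since $\log|\Delta_E|\leq h\leq4\log N_E\leq4\log|\Delta_E|$. The third is a weak form of David's theorem \cite[Thm. 2.1]{Dav}, applied to a linear form in an elliptic logarithm of $P$ and the two periods, with integer coefficients of size $O(m)$.

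\begin{lemma}\label{lem:valuations}
Let $n\in\Zs(E,P)$ and $n\neq2m_2$. For every $p\mid B_n$ there is a prime $q\mid n$ with $v_p(B_n)\leq v_p(B_{n/q})+v_p(n)$.
\end{lemma}

\begin{proof}
If $p\mid B_m$, then the formal group gives $v_p(B_{qm})=v_p(B_m)+v_p(q)$, except possibly when $p=q=2$ and $v_2(B_m)=1$. Let $m$ be the least index with $p\mid B_m$. It is a proper divisor of $n$. Choose a prime $q\mid n/m$, odd if possible. If $p=q=2$, then $4\mid n/m$ by hypothesis. Hence $4\mid B_{n/2}$ and the exception does not occur.
\end{proof}

\begin{proposition}\label{prop:close}
There is a non-zero $F\in\ZZ[b,c]$, and for each $\varepsilon$ a constant $\kappa>0$, with the following property. Suppose that $F(b,c)\neq0$ and that $N_E$ is large in terms of $\varepsilon$. If $n\in\Zs(E,P)\setminus\Mz$ and $n\neq2m_2$, then some $T\in E[n]^*$ satisfies
\[\delta(P-T)\leq\exp\bigl(-\kappa n^2\hh(P)\bigr).\]
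\end{proposition}

\begin{proof}
By Lemma \ref{lem:valuations}, $B_n$ divides $n\prod_{q\mid n}B_{n/q}$. Using \eqref{eq:localheights} and $\sum_qq^{-2}<1/2$ we get
\[\ell(nP)-\sum_{q\mid n}\ell\bigl((n/q)P\bigr)\geq\tfrac12n^2\hh(P)-O(h\log n).\]
Suppose first that $n^2\hh(P)\geq C_1h\log n$ for a large absolute constant $C_1$. Then the right side is at least $n^2\hh(P)/3$. Choose $T\in E[n]$ with $\delta(P-T)=\delta(nP)/n$. If $(n/q)T=O$, then $\ell((n/q)P)\geq\ell(nP)$, which the inequality excludes. So $T\in E[n]^*$ and the claim holds with $\kappa=1/3$.

In the remaining case \eqref{eq:HS} shows that $n\leq n_1$ for an absolute constant $n_1$, and that $n^2\hh(P)\ll h$. Let $F$ be the product of the $F_n$ with $n\leq n_1$ and $n\notin\Mz$, with denominators cleared. We compute $\Phi(P)\in\QQ^*$ on the equation $y^2=x^3-27c_4x-54c_6$, which is minimal at all $p\geq5$. Proposition \ref{prop:local} gives
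\begin{equation}\label{eq:goodprimes}
v_p(\Phi(P))\geq v_p(N_E)\qquad\text{for }p\nmid6n.
\end{equation}

Now let $|\cdot|$ be an absolute value of $\overline\QQ$ lying over $\infty$ or over a prime $p\mid6n$, and put $\|E\|=\max(|A|^{1/4},|B|^{1/6})$. The values $x(T)$ and $f(T)$ are roots of monic weighted homogeneous polynomials over $\QQ[A,B]$, so they are $O(\|E\|^2)$. We claim that
\begin{equation}\label{eq:upper}
|\Phi(P)|\ll\|E\|^2\max_{T\in E[n]^*}\max\bigl(\|E\|,\,|x(P-T)|^{1/2}\bigr).
\end{equation}
If $|x(P)|$ exceeds a large constant times $\|E\|^2$, this follows from the second expression in \eqref{eq:Phi} and $\deg_x\Theta_n\leq d-6$. Otherwise it follows from \eqref{eq:slopes}.

For $p\mid6n$ the right side of \eqref{eq:upper} is bounded. Indeed, $\|E\|\leq1$. The points with $|x|$ above a suitable constant form, together with $O$, a torsion-free subgroup of the formal group. Suppose that $|x(P-T)|$ is very large. Since $nP=n(P-T)$, the valuation $v_p(B_n)$ is very large. By Lemma \ref{lem:valuations} so is $v_p(B_{n/q})$ for some $q$. Then $(n/q)P$ and $(n/q)(P-T)$ both lie in the torsion-free subgroup. Hence $(n/q)T=O$, a contradiction.

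The exponents of the conductor are bounded, so \eqref{eq:goodprimes} and the product formula give $N_E\ll|\Phi(P)|_\infty$. At infinity $\|E\|\asymp e^{h/12}$. On the fundamental domain we have $\max(|g_2(\tau)|,|g_3(\tau)|)\asymp1$ and $|\wp(Q)|\ll1+\delta(Q)^{-2}$. Therefore $|x(Q)|\ll\|E\|^2e^{2\ell(Q)}$, and \eqref{eq:upper} yields
\[\frac{h}{4-\varepsilon}\leq\log N_E\leq\frac h4+\max_T\ell(P-T)+O(1).\]
For large $N_E$ some $T$ thus has $\ell(P-T)\geq\varepsilon h/20$. Since $n^2\hh(P)\ll h$, the proposition follows.
\end{proof}

We finish by combining a gap principle with David's theorem, in the manner of Ingram \cite{Ing} and Ingram--Silverman \cite{IS}.

\begin{proof}[Proof of Theorem \ref{thm:Q}]
Suppose that $n<n'$ are two elements of $\Zs(E,P)\setminus\Mz$, both different from $2m_2$. Let $T$ and $T'$ be given by Proposition \ref{prop:close}. They have different orders, so $T-T'$ is a non-zero point killed by $nn'$. Hence
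\[(n')^{-2}\leq\delta(T-T')\leq2\exp\bigl(-\kappa n^2\hh(P)\bigr).\]
With \eqref{eq:HS} this gives $h\ll\hh(P)\ll_\varepsilon\log n'$. On the other hand $\delta(n'P)\leq n'\delta(P-T')$, so \eqref{eq:David} gives
\[\kappa(n')^2\hh(P)-\log n'\leq\ell(n'P)\ll_\varepsilon(\log n')^{O(1)}.\]
Since $\hh(P)\gg1$, the index $n'$ is bounded in terms of $\varepsilon$. So is $h$, which is impossible for large $N_E$. Thus $\Zs(E,P)\setminus\Mz$ contains at most one element besides $2m_2$.
\end{proof}

\section{Examples}\label{sec:ex}

In this section $K=\CC$. For $n\geq5$ put $i=\lfloor n/2\rfloor+1$ and $j=n-i$. The function
\[U_n(Q)=\frac{x(iQ)-x(Q)}{x(jQ)-x(Q)}\]
does not depend on the Weierstrass equation.

\begin{lemma}\label{lem:pencil}
If $U_n(P)$ is a constant different from $1$, then $n\in\Zs(E,P)$.
\end{lemma}

\begin{proof}
Suppose that $v$ is a primitive valuation of $D_{nP}$. Let $E_1$ be the group of points of the formal group of a $v$-minimal equation, over an algebraic closure of the completion. It is uniquely divisible. So $P\in T+E_1$ for some $T\in E[n]^*$, and every point of this coset has order $n$ modulo $E_1$.

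The zeros and poles of $U_n$ are torsion points of order at most $i+1<n$. Hence none lies in the disc $T+E_1$. By Weierstrass preparation, $U_n/U_n(T)$ is given on this disc by an integral power series with constant term $1$. Since $iT=-jT$, we have $U_n(T)=1$. Thus $v(U_n(P)-1)>0$, a contradiction.
\end{proof}

We use the classical coordinates $b=rs(r-1)$, $c=s(r-1)$, cf. \cite{Sut}. On \eqref{eq:tate} the group law gives $x(2P)=b$, $x(3P)=c$ and
\begin{gather*}
x(4P)=r(r-1),\qquad x(5P)=rs(s-1),\qquad x(6P)=\frac{s(r-1)(r-s)}{(s-1)^2},\\
x(7P)=\frac{b(s-1)(rs-2r+1)}{(r-s)^2},\qquad x(8P)=\frac{r(r-1)(r-s)(r-s^2+s-1)}{(rs-2r+1)^2}.
\end{gather*}
Writing $U_n$ for $U_n(P)$, we obtain
\begin{gather*}
U_5=\frac1r,\qquad U_6=\frac1s,\qquad U_7=\frac rs,\qquad U_8=\frac{r(s-1)}{r-1},\qquad U_9=\frac{s(s-1)}{r-1},\\
U_{10}=\frac{s(r-s)}{r(s-1)^2},\qquad U_{11}=\frac{(r-1)(r-s)}{r(s-1)^3},\\
U_{12}=\frac{(r-1)(rs-2r+1)}{(r-s)^2},\qquad U_{14}=\frac{r(s-1)^2(r-s^2+s-1)}{s(rs-2r+1)^2}.
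\end{gather*}
The discriminant of \eqref{eq:tate} is $r^3s^4(r-1)^5G$, where
\[G=1-s+s(12-11s)(r-1)+s(s-4)^2(r-1)^2.\]
As a quadratic polynomial in $r$, $G$ has discriminant $s(5s-4)^3$. In particular it is irreducible.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\lambda$ be a transcendental number. On a curve $U_n=\lambda$ the field $\QQ(r,s)$ contains $\lambda$ and a non-constant function. So $r$ and $s$ are algebraically independent over $\QQ$. Then $\Delta\neq0$, the point $P$ is non-torsion and the pair is transcendental. By Lemma \ref{lem:pencil} we have $n\in\Zs(E,P)$.

(i) For $5\leq n\leq10$ the equation $U_n=\lambda$ is linear in one of the variables, so it defines a rational curve. For $n=12$ the curve is parametrized by
\[r=\frac{1+\lambda t^2}{1-t},\qquad s=1+t+\lambda t^2.\]
For $n\leq4$ take $b=\lambda t$ and $c=t$. Then \eqref{eq:tate} is a minimal equation of a rational elliptic surface, and $x(nP)$ is a polynomial of degree at most one. So $D_{nP}=0$.

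For the curve $U_{12}=\lambda$ we read the bad fibres from the discriminant. At the poles of $c$ we first rescale the equation by $c$.
\[\begin{array}{c|cccccc}
\text{place}&r=0&s=0&t=0&t=-1/\lambda&t=1&t=\infty\\ \hline
\ord G&0&0&3&1&-2&-8\\
\text{fibres}&2\times I_3&2\times I_4&I_8&I_6&I_2&I_{12}
\end{array}\]
The function $G$ has six further zeros. They are simple, because a general member of a pencil meets the reduced curve $G=0$ transversally outside the base points. They give fibres of type $I_1$. So $\deg\Delta_E=48$ and $\deg N_E=14$.

(ii) Put $w=s-1$. The curve $U_{11}=\lambda$ is $r^2-(1+s+\lambda w^3)r+s=0$. Its discriminant with respect to $r$ is
\begin{equation}\label{eq:disc11}
w^2\bigl((1+\lambda w^2)^2+4\lambda w\bigr),
\end{equation}
so it has genus one. The points $(r,s)=(0,0)$ and $(1-\lambda,0)$ give fibres $I_7$ and $I_4$. The places over $s=1$ and $s=\infty$ are as follows.
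\[\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{s=1}&\multicolumn{2}{c}{s=\infty}\\
\text{branch}&r-1\sim-\lambda w^2&r-s\sim\lambda w^2&r\sim\lambda s^3&r\sim1/(\lambda s^2)\\ \hline
\ord G&1&2&-9&-3\\
\text{fibre}&I_{11}&I_7&I_{11}&I_{11}
\end{array}\]
The nine further zeros of $G$ are simple, as before. So $\deg\Delta_E=60$ and $\deg N_E=15$.

(iii) We now choose algebraic values of $\lambda$ at which the genus drops. For $\lambda=16/27$ the quartic factor in \eqref{eq:disc11} equals
\[\lambda^2\left(w+\tfrac34\right)^2\left(w^2-\tfrac32w+\tfrac{81}{16}\right).\]
So the curve $U_{11}=16/27$ has function field $\CC(s,\sqrt{16s^2-56s+121})$.

The equation $U_{14}=\lambda$ is also quadratic in $r$, with discriminant
\[(s-1)^4\bigl((s^2-s+1)^2+4\lambda s(s-1)\bigr).\]
For $\lambda=9/16$ the second factor is $(s-\frac12)^2(s^2-s+4)$, and the function field is $\CC(s,\sqrt{s^2-s+4})$.

Both fields are rational, and in both cases $r\notin\CC(s)$. Neither field equals $\CC(s,\sqrt{s(5s-4)})$, so $\Delta\neq0$. Suppose that $P$ has finite order $m$. Then $\PP^1$ dominates $X_1(m)$, so $m\in\Mz$. Since $bc\neq0$, we have $m\geq5$ and $U_m=1$. For $m\leq10$ this forces $s=1$ or $r\in\CC(s)$. For $m=12$ it is a quadratic equation for $r$ with discriminant $(s-1)^2(4s-3)$, which defines a different extension of $\CC(s)$. Hence $P$ is non-torsion, and Lemma \ref{lem:pencil} applies.
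\end{proof}

\end{document}
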